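\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Unequal Parameters and Combinatorial Invariance]{Concordant Paths, Unequal Parameters, and Combinatorial Invariance for Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 20C08 (primary), 20F55 (secondary)}
\keywords{Bruhat order, Affine Weyl groups, Unequal parameters, Kazhdan--Lusztig polynomials, Combinatorial invariance}

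\begin{document}

\begin{abstract}
We prove a combinatorial invariance theorem for Kazhdan--Lusztig polynomials with unequal parameters of infinite Coxeter groups. The paths of length two between two vertices of a Bruhat graph split canonically into two halves. We show that a weight-preserving isomorphism of Bruhat intervals that respects these splittings preserves the $R$-polynomials and the Kazhdan--Lusztig polynomials, for all values of the parameters, as soon as one of the two groups satisfies an arithmetic condition. The condition holds for all irreducible affine Weyl groups and all right-angled groups. The other group is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

According to the Combinatorial Invariance Conjecture of Lusztig and Dyer, isomorphic Bruhat intervals have equal Kazhdan--Lusztig polynomials. Special matchings settled the case of intervals starting from the identity \cite{BCM}, and Caselli and Marietti \cite{CM} showed that they satisfy the recursion for $R$-polynomials on every interval of type $A$. The coefficient of $q$ was treated in \cite{BGL}. A proof for all Coxeter groups then appeared in \cite{O}.

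These results concern equal parameters. Lusztig \cite{Lus} attaches polynomials $R_{x,y}$ and $P_{x,y}$ to any weight function $L$, and for affine Weyl groups this is the generality needed in the representation theory of $p$-adic groups. Let $(W,L)$ and $(W',L')$ be weighted Coxeter groups. We say that a poset isomorphism $\varphi:[u,v]\to[u',v']$ between Bruhat intervals \emph{preserves weights} if $L(y)-L(x)=L'(\varphi(y))-L'(\varphi(x))$ for all $x,y$. The natural extension of the conjecture is the following.

\begin{conj}\label{conj}
An isomorphism of Bruhat intervals that preserves weights also preserves the $R$-polynomials and the Kazhdan--Lusztig polynomials with unequal parameters.
\end{conj}

The argument of \cite{O} does not apply here. It uses sheaves whose stalks have the polynomials $P_{x,y}$ as graded ranks, whereas with unequal parameters these polynomials can have negative coefficients.

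To state our result we need two definitions. Two paths $x\to a\to y$ and $x\to b\to y$ of the Bruhat graph are \emph{concordant} if they are both increasing or both decreasing in a reflection ordering. This does not depend on the ordering, and it carries no information when there are only two such paths. We call $(W,L)$ \emph{primary} if there is a prime $p$ such that, for all simple reflections $s,t$,
\[
L(s)\neq L(t)\quad\Longrightarrow\quad m_{st}\in\{2,\,2p,\,2p^2,\ldots\}\cup\{\infty\}.
\]
Irreducible affine Weyl groups and right-angled groups are primary for every $L$.

Our main result, Theorem~\ref{main}, is that Conjecture~\ref{conj} holds whenever $(W,L)$ is primary and $\varphi$ preserves concordance. Nothing is assumed on $(W',L')$. Thus, in an affine Weyl group, the polynomials with arbitrary parameters are determined by the abstract weighted interval together with the concordance of its paths of length two. This falls short of Conjecture~\ref{conj}, since we are not able to remove either hypothesis (see Remark~\ref{limits}).

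We build on two ideas of others. From \cite{O} we take the plan of transporting a reflection ordering through $\varphi$, filtering a stalk by imposing one edge condition at a time, and comparing Hilbert series in both directions. Antor and Elias \cite{AE} found that, in special characteristic, the Hecke category has an extra grading that records unequal parameters. In that characteristic distinct roots become proportional, and the method of \cite{O} breaks down. We therefore work over a ring of mixed characteristic, where the extra grading exists and the roots are still pairwise coprime. At the primes where roots collide we pass to reflection subgroups. A depth argument reduces everything to paths of length three, and these are handled by sorting them according to the lattice spanned by their roots. Paths of length three also play a key role in the work on flipclasses in \cite{EMP}. We use neither Hodge theory nor the main theorem of \cite{O}.

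Section~\ref{preli} fixes the notation, and Section~\ref{general} collects combinatorial facts valid in every Coxeter group. Bott--Samelson modules are introduced in Section~\ref{BS}, and exact edge orderings in Section~\ref{exact}. Section~\ref{three} deals with paths of length three, and Section~\ref{higher} passes to arbitrary rank. The main results are proved in Section~\ref{mainsection}.

\section{Preliminaries}\label{preli}

We refer to \cite{BB} for Coxeter groups and to \cite{BH} for commutative algebra. For a Coxeter system $(W,S)$ we write:

\smallskip
$
\begin{array}{l@{\qquad}l}
e,\ \ell,\ T & \textrm{the identity, the length function, the set of reflections},\\
m_{st} & \textrm{the order of $st$, for $s,t\in S$},\\
N(x) & \textrm{the inversion set } \{t\in T:\ tx<x\},\\
x\to tx & \textrm{the edge of the Bruhat graph with label $t\in T\setminus N(x)$},\\
h\textrm{-path} & \textrm{a directed path with $h$ edges}.
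\end{array}
$
\smallskip

Every interval lies in a parabolic subgroup of finite rank, so we take $S$ finite. A reflection subgroup may have infinite rank, but each of our computations involves only finitely many of its generators.

A \emph{weight function} is a map $L$ from $S$ to an abelian group $\Gamma$ that takes equal values on conjugate generators. We set $L_t=L(s)$ if $t\in T$ is conjugate to $s\in S$, and $L(x)=\sum_{t\in N(x)}L_t$. The $R$-polynomials lie in the group ring $\mathbb Z[q^\Gamma]$. They are determined by $R_{x,e}=\delta_{x,e}$ and, for $ys<y$,
\begin{equation}\label{rec}
R_{x,y}=\begin{cases}R_{xs,ys}&\textrm{if } xs<x,\\ (q^{L_s}-1)R_{x,ys}+q^{L_s}R_{xs,ys}&\textrm{if } xs>x.\end{cases}
\end{equation}
Suppose that $\Gamma$ is totally ordered and $L$ is positive. Then the Kazhdan--Lusztig polynomials are determined by $P_{y,y}=1$, by
\begin{equation}\label{KL}
q^{L(y)-L(x)}P_{x,y}(q^{-1})=\sum_{w\in[x,y]}R_{x,w}P_{w,y},
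\end{equation}
and by the condition that, for $x<y$, every exponent $\gamma$ in $P_{x,y}$ satisfies $2\gamma<L(y)-L(x)$. Up to normalization, these are the polynomials of \cite[Chapters 4 and 5]{Lus}.

Let $V$ be a real vector space with basis $(\alpha_s)_{s\in S}$. We give it a symmetric form with $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$ if $m_{st}<\infty$, and $(\alpha_s,\alpha_t)\le -2$ otherwise. The group acts by $s(\gamma)=\gamma-(\alpha_s,\gamma)\alpha_s$. The positive roots $\alpha_t$, $t\in T$, are pairwise non-proportional, and $t\in N(x)$ if and only if $x^{-1}\alpha_t$ is negative. The next two results are standard; see \cite{BD,Dy90,Dy91}, and also \cite[\S3]{O}.

\begin{prop}\label{subgroups}
Let $H$ be a subgroup generated by reflections.
\begin{enumerate}
\item $H$ is a Coxeter group with generators $S_H=\{r\in T:N(r)\cap H=\{r\}\}$ and reflections $H\cap T$. The numbers $(\alpha_r,\alpha_{r'})$, for $r,r'\in S_H$, define a space $V_H$ as above. The natural map $V_H\to V$ sends the positive root of each $t\in H\cap T$ to $\alpha_t$.
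\item Each right coset of $H$ has a unique element $g$ with $N(g)\cap H=\emptyset$, and $N(hg)\cap H$ is the inversion set of $h$ in $H$. Hence $h\mapsto hg$ identifies the labelled Bruhat graph of $H$ with the graph induced on $Hg$.
\item $H$ has rank two if and only if its roots span a plane in $V$.
\end{enumerate}
\end{prop}

We write $[x,y]_H$ for intervals in a coset, ordered by means of (2). Subgroups of rank two are called \emph{dihedral}.

\begin{prop}\label{graph}
An isomorphism of Bruhat intervals is an isomorphism of their unlabelled directed Bruhat graphs.
\end{prop}

Let $\mu,\nu\in V^*$ be such that $\nu$ is positive on positive roots and the slopes $\mu(\alpha_t)/\nu(\alpha_t)$ are distinct. Ordering $T$ by increasing slope gives a reflection ordering, which we call \emph{linear}. It restricts to a linear ordering of every reflection subgroup. For $t\in T$, the functional
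\[
\lambda_t=\frac{\mu(\alpha_t)}{\nu(\alpha_t)}\,\nu-\mu
\]
vanishes on $\alpha_t$. It is positive on the roots of earlier reflections and negative on those of later ones.

A dihedral group with generators $r,r'$ has two reflection orderings, and both are linear. In the one that starts with $r$, call an element \emph{early} if $r$ is its only left descent, and \emph{late} if $r'$ is.

\begin{lem}\label{dihedral}
In a dihedral group, a $2$-path is increasing if and only if its middle vertex is early. The edges leaving a given vertex come in this order: those with early target, by increasing length; the one ending at the longest element, if any; those with late target, by decreasing length.
\end{lem}
\begin{proof}
Let $m$ be the order of $rr'$, or a very large integer if this order is infinite. Give $d$ the position $-\ell(d)$ if it is late and $\ell(d)$ otherwise. The $j$-th reflection acts on positions by $k\mapsto 2j-1-k$ modulo $2m$. So an edge from position $k$ to an element of length $l$ has $2j-1=2m+k-l$ if its target is late, and $2j-1=k+l$ otherwise. Both claims follow.
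\end{proof}

\section{Paths and edge orderings in arbitrary Coxeter groups}\label{general}

In this section $W$ is any Coxeter group. Extend the form to a nondegenerate form on $\widetilde V=V\oplus V^*$, using the natural pairing and making $V^*$ isotropic. The group $W$ acts on $\widetilde V$ by the same formula as on $V$.

\begin{lem}\label{wedge}
\begin{enumerate}
\item For $t_1,\ldots,t_h\in T$, the product $t_h\cdots t_1$ determines $\alpha_{t_1}\wedge\cdots\wedge\alpha_{t_h}$ up to sign.
\item Let $\sigma(x)=\sum_{t\in N(x)}\alpha_t$. For every edge $x\to tx$, the vector $\sigma(tx)-\sigma(x)$ is a positive multiple of $\alpha_t$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\widetilde V$ we have $t_h\cdots t_1-1=-\sum_i\alpha_{t_i}\otimes(t_1\cdots t_{i-1}\alpha_{t_i},\,\cdot\,)$. The $h$-th exterior power of this map is $(-1)^h\eta\otimes(\eta,\cdot)$, where $\eta$ is the wedge product in (1). This proves (1). Let $\rho\in V^*$ take the value $1$ on the simple roots. Then $\sigma(x)=\rho-x\rho$, and so $\sigma(tx)-\sigma(x)=\rho(x^{-1}\alpha_t)\alpha_t$.
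\end{proof}

By (1), all $2$-paths with given endpoints lie in one dihedral coset. This is why concordance does not depend on the reflection ordering.

For an edge $E:x\to y=tx$, let
\[
N(E)=\{r\in N(y)\setminus\{t\}:\ t\alpha_r<0 \textrm{ and } trt\in N(y)\}.
\]
This set splits into pairs $\{r,trt\}$, with $\alpha_{trt}\equiv-\alpha_r$ modulo $\alpha_t$. Let $N^+(E)$ consist of one element from each pair.

\begin{lem}\label{pairs}
There is a bijection $N(y)\setminus(N(E)\cup\{t\})\to N(x)$ that sends each $r$ to $r$ or to $trt$ and preserves $\alpha_r$ modulo $\alpha_t$. In particular,
\[
L(y)-L(x)=L_t+2\sum_{r\in N^+(E)}L_r ,
\]
and $L(y)-L(x)=L_t$ if $y$ covers $x$.
\end{lem}
\begin{proof}
If $t\alpha_r>0$, then $r\in N(y)$ if and only if $trt\in N(x)$, and we send $r$ to $trt$. Let $t\alpha_r<0$ with $r\ne t$. Then $r\in N(x)$ if and only if $trt\notin N(y)$. Moreover, $\alpha_r+\alpha_{trt}$ is a positive multiple of $\alpha_t$, so at least one of $r$ and $trt$ lies in $N(y)$. Hence $r\in N(x)$ if and only if $r\in N(y)\setminus N(E)$, and we send $r$ to itself.
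\end{proof}

Until the proof of Theorem~\ref{main}, we take $\Gamma=\mathbb Z$. For $E:x\to y=tx$, set
\[
\omega_E=q^{(L(y)-L(x)-L_t)/2}(q^{L_t}-1),
\]
and let $\omega_\gamma$ be the product of the $\omega_E$ along a path $\gamma$. An \emph{edge ordering} of an interval is a total order $\prec$ on the edges of its Bruhat graph. We let $R^\prec_{x,y}=\sum\omega_\gamma$, summed over the increasing paths from $x$ to $y$. A linear ordering of $T$ gives an edge ordering, also called linear. Ties do not matter, because edges with the same label are disjoint.

The following is Dyer's formula \cite{Dy93}. We include a proof for unequal parameters.

\begin{prop}\label{dyer}
If $\prec$ is linear, then $R^\prec_{x,y}=R_{x,y}$.
\end{prop}
\begin{proof}
Let $\xi_t=q^{L_t/2}-q^{-L_t/2}$ and $\widetilde R_{x,y}=q^{(L(x)-L(y))/2}R^\prec_{x,y}$. Fix $ys<y$, and let $t_1\prec\cdots\prec t_k$ be the labels occurring in $[e,y]$. On the free module with basis $[e,y]$ we define two families of operators. Let $U_ix=x+\xi_{t_i}t_ix$ if $x<t_ix\le y$, and $U_ix=x$ otherwise. Let $T_ix=xs+\xi_sx$ if $xsx^{-1}$ lies in exactly one of $N(x)$ and $\{t_{i+1},\ldots,t_k\}$, and $T_ix=xs$ otherwise.

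We claim that $U_iT_{i-1}=T_iU_i$. On a pair $\{x,xs\}$ with $xs=t_ix$, this is an identity of $2\times2$ matrices. Off these pairs, $T_{i-1}=T_i$, and $U_i$ commutes with $x\mapsto xs$. There the term $\xi_sx$ occurs if and only if $\lambda_{t_i}(x\alpha_s)<0$, and this condition is the same for $x$ and $t_ix$. The claim follows.

Thus $U_k\cdots U_1T_0=T_kU_k\cdots U_1$. Apply both sides to $x$ and compare the coefficients of $ys$. We obtain $\widetilde R_{x,y}=\widetilde R_{xs,ys}$ if $xs<x$, and $\widetilde R_{x,y}=\widetilde R_{xs,ys}+\xi_s\widetilde R_{x,ys}$ if $xs>x$. This is \eqref{rec}.
\end{proof}

\begin{defn}
An edge ordering of $[u,v]$ is \emph{admissible} if, for every dihedral subgroup $D$ and every interval $[a,b]_D\subseteq[u,v]$, some reflection ordering of $D$ agrees with it on all pairs $(E,F)$ of edges of $[a,b]_D$ such that $E$ leaves $a$, and $F$ leaves $a$ or the target of $E$.
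\end{defn}

Admissibility is inherited by the intervals $[x,y]_H\subseteq[u,v]$. Call a path \emph{planar} if its roots lie in a plane.

\begin{lem}\label{planar}
The number of increasing planar $h$-paths from $x$ to $y$ is the same for all admissible orderings.
\end{lem}
\begin{proof}
Let $h\ge2$. A planar path lies in a coset of a unique maximal dihedral subgroup $D$, so it suffices to count in $[x,y]_D$. By Lemma~\ref{dihedral}, an increasing path consists of an edge to an early inner vertex, followed by any increasing path. There is one early vertex at each inner level. By induction, the count depends only on $h$ and on the length of $[x,y]_D$.
\end{proof}

We say that an isomorphism $\varphi$ \emph{preserves concordance} if two $2$-paths with the same endpoints are concordant exactly when their images are.

\begin{lem}\label{transport}
Let $\varphi:[u,v]\to[u',v']$ preserve concordance. Then the pullback of a linear ordering of $[u',v']$ is admissible.
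\end{lem}
\begin{proof}
Let $\Delta=[a,b]_D$ have length at least two. Its undirected graph is complete bipartite. Let $x\ne x'$ be in the same part. By Lemma~\ref{wedge}(1), applied to $\varphi(x')\varphi(x)^{-1}$, the roots of all edges of $\varphi(\Delta)$ at $\varphi(x)$ and at $\varphi(x')$ lie in one plane. This plane is spanned by the roots at $\varphi(x)$, so it does not depend on $x'$. Hence $\varphi(\Delta)$ lies in a dihedral coset of $W'$.

Any two inner vertices of $\Delta$ adjacent to $a$ are the middle vertices of two $2$-paths from $a$ with a common end. Since $\varphi$ preserves concordance, we can order $D$ so that such a vertex is early if and only if its image is. Since $\varphi$ preserves directed paths, it preserves the comparison of levels. Now apply Lemma~\ref{dihedral} to both cosets. The edge $a\to b$, if it exists, falls between the early and the late inner targets in both orderings.
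\end{proof}

\section{First results on Bott--Samelson modules}\label{BS}

Let $\K\subseteq\mathbb R$ be a field containing all the $(\alpha_s,\alpha_t)$. We use ground rings $\Lambda$ of two kinds.
\begin{itemize}
\item[(a)] $\Lambda=\K$. In this case we set $z=1$.
\item[(b)] $\Lambda=\mathcal O[\varpi z,\varpi z^{-1}]\subseteq\K[z^{\pm1}]$, where $z$ is a variable, $\mathcal O$ is a discrete valuation ring with fraction field $\K$, and $\varpi\in\mathcal O$ is a nonzero non-unit. We require
\begin{equation}\label{cartan}
z^{L_t-L_s}(\alpha_s,\alpha_t)\in\Lambda\qquad\textrm{for all } s,t\in S.
\end{equation}
\end{itemize}
In case (b), we have $\Lambda=\bigoplus_d\varpi^{|d|}\mathcal Oz^d$. It is Cohen--Macaulay, being isomorphic to $\mathcal O[a,b]/(ab-\varpi^2)$. It is normal, being the intersection of $\mathcal O[(\varpi z)^{\pm1}]$ and $\mathcal O[(\varpi z^{-1})^{\pm1}]$. Note that $z^d\in\Lambda$ only for $d=0$.

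\begin{lem}\label{ring}
If $(W,L)$ is primary, then it has a ground ring of kind \textnormal{(b)}.
\end{lem}
\begin{proof}
Choose $(\alpha_s,\alpha_t)=-2p$ whenever $m_{st}=\infty$. If $m=2p^k$ and $\zeta=\exp(\pi i/m)$, then $2\cos(\pi/m)=\zeta^{-1}(1+\zeta^2)$, and the order of $-\zeta^2$ is a power of $p$. So all the $(\alpha_s,\alpha_t)$ are algebraic integers, and those with $L_s\ne L_t$ lie in every prime above $p$. Let $\K$ be generated by these numbers and by $\varpi=p^{1/n}$. Let $\mathcal O$ be the localization of its ring of integers at a prime above $p$. Then \eqref{cartan} holds for large $n$.
\end{proof}

Fix a ground ring of either kind, and let $\beta_t=z^{L_t}\alpha_t$. The module $V_\Lambda=\bigoplus_{s\in S}\Lambda\beta_s$ is $W$-stable, so every $\beta_t$ belongs to a basis of it. It follows that $t\gamma-\gamma\in\Lambda\beta_t$ for all $\gamma\in V_\Lambda$. In particular, $\Lambda$ is also a ground ring for every reflection subgroup $H$, acting on $V_H$.

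A \emph{frame} for $W$ is a Noetherian normal domain $A\supseteq\Lambda$ with a $\Lambda$-linear map $V_\Lambda\to A$, such that each $\beta_t$ maps to a unit or to a prime element, and these primes are pairwise non-associate. The polynomial ring $A_W=\Sym_\Lambda V_\Lambda$ is a frame. A localization of a frame is a frame, and a frame for $W$ is a frame for each reflection subgroup.

Let $A$ be a frame with fraction field $Q$. We consider $A$-submodules $M$ of finite-dimensional $Q$-spaces $\bigoplus_{x\in W}Q^x$. The \emph{support} is the set of $x$ with $Q^x\neq0$. A function $f:W\to A$ acts on $Q^x$ by the scalar $f(x)$. Let $c_s(x)=x\beta_s$, and define
\[
\theta_sM=\{(m,\,m+c_sm'):\ m,m'\in M\},
\]
where the $x$-component of the second entry is placed at $xs$. The \emph{Bott--Samelson module} of a word $(s_1,\ldots,s_k)$ is $B=\theta_{s_k}\cdots\theta_{s_1}A$, with $A$ placed at $e$. This construction is a variant of that of Soergel and Fiebig (see \cite{Fie}), as are the arguments for Lemmas~\ref{two} and~\ref{local} and Proposition~\ref{flag}.

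Call $f$ \emph{affine} if for each $s$ there is $a_s\in\Lambda$ such that $f(xs)=f(x)+a_sc_s(x)$ for all $x$. The functions $x\mapsto x\gamma$, for $\gamma\in V_\Lambda$, are affine. Let $(\alpha_s^*)$ be the dual basis of $V^*\subseteq \widetilde V$. The function $d_s(x)=z^{L_s}(\alpha_s^*-x\alpha_s^*)$ satisfies $d_s(xr)=d_s(x)+\delta_{r,s}c_s(x)$, so it is affine too.

If $M$ is stable under affine functions, then so is $\theta_sM$, because $f\cdot(m,n)=(fm,(f+a_sc_s)n)$. Hence $B$ is stable under affine functions. It is a free submodule of $A^{2^k}$, and it becomes equal to $A^{2^k}$ after inverting finitely many roots. Its support is an interval $[e,w]$. If the word is reduced, then $w$ is its product and $\dim Q^w=1$.

\begin{lem}\label{two}
Let $M$ be supported in $\{x,xs\}$ and stable under affine functions, and let $\beta=x\beta_s$. Then $\theta_sM\cong\{(n,n')\in M\oplus M:\ n'-n\in\beta M\}$, with $n$ placed at $x$ and $n'$ at $xs$.
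\end{lem}
\begin{proof}
The operator $\pi=d_s-d_s(x)$ preserves $M$. It acts by $0$ at $x$ and by $\beta$ at $xs$. The components of $(m,m+c_sm')$ at $x$ and at $xs$ are $n=m-\pi m'$ and $n'=n+\beta m'$.
\end{proof}

If $A$ is local, the reflections $t$ such that $\beta_t$ is not a unit are stable under conjugation by one another. So they are the reflections of a subgroup, which we call the \emph{local group} of $A$.

\begin{lem}\label{local}
Let $A$ be local, with local group $H$. Then $B$ is a direct sum of Bott--Samelson modules of $H$, each placed on a coset as in Proposition~\ref{subgroups}(2). If some letter of the word of $B$ is not in $H$, then all their words are shorter than that of $B$.
\end{lem}
\begin{proof}
Let $M$ be a Bott--Samelson module of $H$ placed on $Hg$, where $N(g)\cap H=\emptyset$. Let $s\in S$ and $r=gsg^{-1}$.

If $r\in H$, then $N(rg)\cap H=\{r\}$. So $r\in S_H$, $g\beta_s=\beta_r$, and $\theta_sM=\theta_rM$.

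If $r\notin H$, then $h\mapsto c_s(hg)$ is an affine function on $H$ whose values are units. It acts invertibly on $M$, so $\theta_sM$ is the direct sum of two copies of $M$. They are placed on $Hg$ and on $Hgs$, and $N(gs)\cap H=\emptyset$.

The first assertion follows by induction. A summand has a word of full length only if the first case occurs at every step. Then $g=e$ throughout, and all letters lie in $H$.
\end{proof}

In particular, suppose that $H=\{e,t\}$. By Lemmas~\ref{two} and~\ref{local}, the part of $B$ on a coset $\{x<tx\}$ is a direct sum of copies of
\begin{equation}\label{elem}
A \ \textrm{ placed at } x,\qquad\textrm{and}\qquad\{(a,b)\in A^2:\ a\equiv b \bmod \beta_t\}.
\end{equation}

For any frame, let $B^x\subseteq Q^x$ be the reflexive hull of the projection of $B$. Let $E:x\to y=tx$ be an edge such that $\p=(\beta_t)$ is prime. By \eqref{elem}, there is a unique map
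\[
\rho_E:B^x_\p\to B^y_\p/\beta_tB^y_\p
\]
sending $b_x$ to the class of $b_y$, for all $b\in B_\p$. If $\beta_t$ is a unit, we take the target of $\rho_E$ to be zero. For a set $\mathcal F$ of edges, let
\[
K_x(\mathcal F)=\{b\in B^x:\ \rho_E(b)=0\textrm{ for all } E\in\mathcal F\textrm{ leaving } x\}.
\]
This module is reflexive, since it is defined by conditions at primes of height one. Its formation commutes with localization and with direct sums. We write $K_x$ when $\mathcal F$ contains all edges.

Let $\lambda\in V^*$ be nonzero on the roots of the edges of $[e,w]$. Call a listing $x_1,x_2,\ldots$ of $[e,w]$ \emph{$\lambda$-compatible} if, for each edge $x\to tx$, the vertex $x$ precedes $tx$ exactly when $\lambda(\alpha_t)>0$. By Lemma~\ref{wedge}(2), sorting by $\lambda(\sigma(x))$ gives such a listing. Let $B_i$ be the set of elements of $B$ whose components at $x_1,\ldots,x_{i-1}$ vanish.

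\begin{prop}\label{flag}
For every $\lambda$-compatible listing and $x=x_i$, the submodule $B_i/B_{i+1}$ of $Q^x$ is free, and it equals
\[
\Big(\prod_{t\in N(x),\ \lambda(\alpha_t)>0}\beta_t\Big)\,K_x(\mathcal F_\lambda),
\]
where $\mathcal F_\lambda$ is the set of edges on whose roots $\lambda$ is negative. In particular, $B^x$ and $K_x$ are free.
\end{prop}
\begin{proof}
By \eqref{elem}, the formula holds at every prime of height one. So it suffices to prove freeness.

First, freeness for one compatible listing implies it for all. Indeed, two compatible listings are related by exchanges of consecutive vertices that are not joined by an edge. The subquotient for two such vertices is free. It splits at every prime of height one, by Lemma~\ref{local}, so it splits.

Now let $B=\theta_sM$ and argue by induction. List the pairs $\{x,xs\}$ by increasing $\lambda(\sigma(x)+\sigma(xs))$, and sort each pair by $\lambda(\sigma(x))$. This listing is compatible: if $x\to tx$ is an edge and $tx\ne xs$, then $xs\to txs$ is an edge too. The subquotient $M'$ of $M$ for a pair is free by induction, and the corresponding subquotient of $B$ is $\theta_sM'$. By Lemma~\ref{two}, both its layers are isomorphic to $M'$.

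The last assertion follows by taking $\lambda=\pm\nu$.
\end{proof}

\section{Structural properties of exact orderings}\label{exact}

In this section we fix a frame $A$, a Bott--Samelson module $B$ with support $[e,w]$, and an edge ordering $\prec$ of an interval $[u,w]$. Let $K_x^E=K_x(\{F:F\succ E\})$ and $p_E=\prod_{r\in N^+(E)}\beta_r$. A bar denotes the image in the target of $\rho_E$. The following equality is the analogue of the one obtained in \cite{O} for Braden--MacPherson sheaves over $\mathbb R$.

\begin{defn}
The ordering is \emph{exact at} $E:x\to y$ if $\rho_E(K_x^E)=p_E\,\overline{K_y^E}$. It is \emph{exact} if it is exact at every edge.
\end{defn}

Exactness can be checked after localizing at each prime of $A$. For $A$ local, it can be checked on the summands in Lemma~\ref{local}. Indeed, by Proposition~\ref{subgroups}(2), computing $p_E$ in the local group changes it only by a unit.

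We say that $A$ is \emph{graded} if it has a $\mathbb Z$-grading with $\deg\beta_t=L_t$, and a homogeneous ideal $\mathfrak M$ such that $A/\mathfrak M$ is a field concentrated in degree zero. Then all the modules above are graded. For a graded projective module $M$, let $\chi(M)\in\mathbb Z[q^{\pm1}]$ be the graded dimension of $M/\mathfrak MM$.

\begin{lem}\label{char}
Suppose that $\prec$ is exact at all edges of $[x,w]$. Then every $K_x^E$ is projective. If $A$ is graded, then
\[
\chi(K_x^E)=\sum_\gamma\omega_\gamma\,\chi(B^{\mathrm{end}(\gamma)}),\qquad \chi(K_x)=\sum_yR^\prec_{x,y}\,\chi(B^y),
\]
where $\gamma$ runs over the increasing paths from $x$ all of whose edges are later than $E$.
\end{lem}
\begin{proof}
Use descending induction on $x$. Start from the free module $B^x$, and impose the conditions of the edges leaving $x$ from the last to the first. The step for $F:x\to y=tx$ has quotient $K_y^F/\beta_tK_y^F$, shifted by $\deg p_F$. This quotient has projective dimension at most one, so the new kernel is projective. Comparing its two projective resolutions, we see that the step adds $\omega_F\,\chi(K_y^F)$ to $\chi$.
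\end{proof}

\begin{lem}\label{base}
If $\prec$ is exact over $A_W$, then it is exact over every frame $A$.
\end{lem}
\begin{proof}
Let $K$ be one of the modules $K_x^E$ over $A_W$. It is projective, and it becomes a coordinate module after inverting roots. So $K\otimes A$ is a projective submodule of the space $Q^x$ attached to $A$.

Let $\mathfrak q$ be a prime of height one of $A$. Its preimage in $A_W$ contains at most one of the $\beta_t$. At that preimage $B$ is a sum of modules as in \eqref{elem}, and for these the kernels and the maps $\rho_F$ visibly commute with extension of scalars. Hence $K\otimes A$ agrees at every $\mathfrak q$ with the module $K_x^E$ formed over $A$. Both are reflexive, so they are equal. The defining equalities now pass from $A_W$ to $A$.
\end{proof}

\begin{prop}\label{linear}
Linear orderings are exact.
\end{prop}
\begin{proof}
Let $E:x\to y=tx$, and let $\lambda_\pm=\lambda_t\pm\epsilon\nu$ with $\epsilon>0$ small. Sort the support by $\lambda_t(\sigma(\cdot))$, keeping each pair $\{x',tx'\}$ together. Putting the lower element first in every pair gives a $\lambda_+$-compatible listing. Putting it last gives a $\lambda_-$-compatible one.

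The two listings have the same subquotient $M\subseteq Q^x\oplus Q^y$. By Proposition~\ref{flag}, the projections of $M$ are $a_xK_x^E$ and $a_yK_y^E$, where $a_x$ is the product of the $\beta_r$ with $r\in N(x)$ and $\lambda_t(\alpha_r)>0$, and similarly for $a_y$. Therefore $a_x\rho_E(K_x^E)=a_y\overline{K_y^E}$.

The functional $\lambda_t$ is positive on exactly one root of each pair in $N(E)$. So Lemma~\ref{pairs} gives $a_y\equiv\pm p_Ea_x$ modulo $\beta_t$, and we may cancel $a_x$.
\end{proof}

\begin{cor}\label{ranktwo}
If $A$ is local and its local group has rank at most two, then every admissible ordering is exact.
\end{cor}
\begin{proof}
Consider a summand given by Lemma~\ref{local}, and an edge $E:a\to y$ in its support. Exactness at $E$ depends only on which edges of that support leaving $a$ or $y$ are later than $E$. By admissibility, these are the same as for a linear ordering of the local group.
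\end{proof}

The next observation is the source of the inequality in \cite{O}.

\begin{lem}\label{hartogs}
Let $E:x\to y=tx$. Suppose that $A/(\beta_t)$ is a normal domain, that $K_y^E$ is projective, and that exactness at $E$ holds at all primes of height one of $A/(\beta_t)$. Suppose also that $A/(\beta_t)$ is not a field. Then $\rho_E(K_x^E)\subseteq p_E\overline{K_y^E}$.
\end{lem}
\begin{proof}
The right-hand side is projective over $A/(\beta_t)$. So it is the intersection of its localizations at the primes of height one.
\end{proof}

When this inclusion holds, we denote the quotient by $C_E$.

\section{Paths of length three}\label{three}

In this section $\prec$ is an admissible ordering of an interval, and we compare it with a fixed linear ordering. The \emph{defect} of a set of paths is the number of its $\prec$-increasing elements, minus the number of those that are increasing in the linear ordering.

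\begin{prop}\label{defect}
Let $H$ be a reflection subgroup whose roots lie in a three-dimensional space $U$ spanned over $\K$ by roots. Use the ground ring $\K$ and the frame $A=\Sym_\K U$. Let $B$ be a Bott--Samelson module of $H$ with support $[e,w]_H$, and let $\prec$ be an admissible ordering of $[x,w]_H$. Let $d(a,b)$ be the defect of the set of all $3$-paths of $H$ from $a$ to $b$. Suppose that $d(a,b)=0$ whenever $a\neq x$. Then
\[
\sum_yd(x,y)\dim Q^y\ \ge\ 0,
\]
with equality if and only if $\prec$ is exact.
\end{prop}
\begin{proof}
By descending induction on $x$, we may assume that $\prec$ is exact at all edges not leaving $x$. At a prime of $A$ other than $(U)$, the local group has rank at most two, so $\prec$ is exact there by Corollary~\ref{ranktwo}. By Lemmas~\ref{char} and~\ref{hartogs}, for every edge $E$ leaving $x$ the module $C_E$ is defined and finite-dimensional.

Give $U$ degree one, so that the relevant weight function is the length function of $H$. Then $\chi=(1-q)^3\Hilb$ on free modules. Repeat the computation of Lemma~\ref{char} with Hilbert series. At $x$, the quotient for $E$ is smaller than before by $C_E$. Hence
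\[
\chi(K_x)=\sum_yR^\prec_{x,y}\chi(B^y)+(1-q)^3\sum_E\Hilb(C_E).
\]
For the linear ordering the same formula holds without the last term. Subtracting gives
\[
\sum_y(R^\prec_{x,y}-R_{x,y})\chi(B^y)=(q-1)^3\sum_E\Hilb(C_E).
\]
An $h$-path from $x$ to $y$ has weight $q^{(\ell(y)-\ell(x)-h)/2}(q-1)^h$, with lengths taken in $H$. By Lemma~\ref{planar}, the paths with $h\le2$ cancel on the left. Dividing by $(q-1)^3$ and setting $q=1$, we obtain $\sum_yd(x,y)\dim Q^y=\sum_E\dim C_E$.
\end{proof}

An isomorphism of intervals need not respect reflection subgroups. So information on the total defect does not pass directly to the local groups. We overcome this by a finer partition of the paths.

Fix a ground ring $\Lambda$ of either kind. For a non-planar $3$-path $\gamma$ with labels $t_1,t_2,t_3$, let $M_\gamma=\sum_i\Lambda\beta_{t_i}$. The \emph{class} of $\gamma$ is the set of $3$-paths $\gamma'$ with the same endpoints such that $\beta_t\in M_\gamma$ for all labels $t$ of $\gamma'$.

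\begin{lem}\label{classes}
The classes partition the non-planar $3$-paths. If $H$ is the local group of a local frame, then every class of $H$, formed in $V_H$ and placed on a coset, is a class of $W$.
\end{lem}
\begin{proof}
Let $\gamma'$ be in the class of $\gamma$. By Lemma~\ref{wedge}(1), the matrix over $\Lambda$ that expresses the vectors $\beta_t$ of $\gamma'$ in terms of those of $\gamma$ has determinant $\pm z^d$ for some $d$. This determinant lies in $\Lambda$, so it is $\pm1$. Hence $M_{\gamma'}=M_\gamma$, which proves the first claim.

Let $\gamma$ lie in a coset of $H$. By Proposition~\ref{subgroups}(3), planarity means the same in $V_H$ and in $V$. The module $M_\gamma$ maps into the maximal ideal of the frame, so every $\gamma'$ in the $W$-class of $\gamma$ has its labels in $H$. By Lemma~\ref{wedge}(1) for $H$, the roots of $\gamma$ and of $\gamma'$ span the same subspace of $V_H$. This subspace maps injectively to $V$. So $\gamma'$ is in the $H$-class of $\gamma$. The reverse inclusion is clear.
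\end{proof}

We call $\prec$ \emph{balanced} if it is admissible and every class in the interval has defect zero.

\begin{prop}\label{positive}
Let $\prec$ be an admissible ordering of $[x,y]$. Suppose that all classes whose endpoints are not $(x,y)$ have defect zero. Then every class from $x$ to $y$ has nonnegative defect.
\end{prop}
\begin{proof}
Let $\gamma$ be a non-planar $3$-path from $x$ to $y$. The reflections $t$ with $\beta_t\in M_\gamma$ preserve $M_\gamma$, so they are the reflections of a subgroup $H$. The non-planar $3$-paths in a coset of $H$ form a union of classes, and those from $x$ to $y$ form exactly the class of $\gamma$. By Lemma~\ref{planar}, the planar $3$-paths of this coset with given endpoints have defect zero.

Identify $Hx$ with $H$, and apply Proposition~\ref{defect} to a reduced word for $y$ in $H$. The sum there has a single possibly nonzero term, and this term is the defect of the class of $\gamma$.
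\end{proof}

\section{From rank three to arbitrary rank}\label{higher}

In this section the ground ring $\Lambda$ is of kind (b).

\begin{prop}\label{key}
Let $B$ be a Bott--Samelson module with support $[e,w]$. Every balanced ordering of $[u,w]$ is exact over every frame.
\end{prop}
\begin{proof}
We use induction on the length of the word, for all groups with ground ring $\Lambda$ at once. We may suppose that $S$ is the set of letters of the word. By Lemma~\ref{base}, it is enough to work over $A_W$.

Suppose that the ordering is not exact. Let $x$ be maximal such that exactness fails at some edge leaving $x$. Let $\PP$ be minimal among the primes at which such a failure occurs, and let $A=(A_W)_\PP$. By Corollary~\ref{ranktwo}, the local group $H$ of $A$ has rank at least three. There are three cases.

\emph{Case $H\ne W$.} By Lemma~\ref{local}, over $A$ the module $B$ is a sum of Bott--Samelson modules of $H$ with shorter words. Consider a summand whose support contains $x$, and let $w_1$ be the top of this support. Then $[x,w_1]_H\subseteq[u,w]$. The restriction of $\prec$ to $[x,w_1]_H$ is balanced, by Lemma~\ref{classes}. By induction it is exact over $A$, a contradiction.

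\emph{Case $H=W$ and $\PP$ of height at most three.} Since $\PP$ contains all the $\beta_s$, the rank is three and $\PP$ is generated by the $\beta_s$. So $A$ contains $\K(z)$, and it is also a frame for the ground ring $\K$. Replacing $\beta_t$ by $\alpha_t$ changes neither the modules nor the notion of exactness. By Lemma~\ref{planar} and the hypothesis, all the numbers $d(a,b)$ vanish. By Proposition~\ref{defect} and Lemma~\ref{base}, the ordering is exact over $A$, a contradiction.

\emph{Case $H=W$ and $\PP$ of height at least four.} We work over $A$ and write $H^j$ for local cohomology at its maximal ideal. Let $E_1\succ\cdots\succ E_n$ be the edges leaving $x$, with $E_i:x\to y_i$. Set
\[
M_i=K_x(\{E_1,\ldots,E_i\}),\qquad I_i=M_{i-1}/M_i,\qquad J_i=p_{E_i}\overline{K_{y_i}^{E_i}}.
\]
By the maximality of $x$ and Lemma~\ref{char}, $J_i$ is free over the quotient of $A$ by the root of $E_i$. This quotient is normal and Cohen--Macaulay, of dimension at least three. So $H^j(J_i)=0$ for $j\le2$.

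By the minimality of $\PP$ and Lemma~\ref{hartogs}, $\rho_{E_i}$ embeds $I_i$ in $J_i$, and the quotient $C_i$ has finite length. Hence $H^1(I_i)\cong C_i$ and $H^2(I_i)=0$. The modules $M_i$ are reflexive, so $H^1(M_i)=0$. We obtain exact sequences
\[
0\longrightarrow C_i\longrightarrow H^2(M_i)\longrightarrow H^2(M_{i-1})\longrightarrow0 .
\]
The module $M_n=K_x$ is free by Proposition~\ref{flag}, so $H^2(M_n)=0$. By descending induction on $i$, all the $H^2(M_i)$ and all the $C_i$ vanish. Thus exactness holds at every $E_i$, a contradiction.
\end{proof}

\section{Main Results}\label{mainsection}

We now deduce the following:
\begin{itemize}
\item a criterion for an edge ordering to compute the $R$-polynomials with unequal parameters;
\item Conjecture~\ref{conj} for primary groups and isomorphisms that preserve concordance;
\item the resulting invariance statement for affine Weyl groups.
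\end{itemize}

\begin{thm}\label{orderings}
Let $(W,L)$ be primary, with $L$ integer-valued, and let $\prec$ be an admissible ordering of $[u,v]$. Suppose that, between any two vertices, $\prec$ has as many increasing $3$-paths as a linear ordering. Then $R_{x,y}=R^\prec_{x,y}$ for all $x,y\in[u,v]$.
\end{thm}
\begin{proof}
Choose $\Lambda$ by Lemma~\ref{ring}. By the hypothesis and Lemma~\ref{planar}, the defects of the classes with given endpoints add up to zero. By Proposition~\ref{positive} and induction on the length of the subinterval, they all vanish. So $\prec$ is balanced.

Grade $A_W$ by the degree in $z$, so that $\deg\beta_t=L_t$. Let $\mathfrak M$ be generated by the maximal ideal of $\mathcal O$, the elements $\varpi z^{\pm1}$, and the $\beta_s$. The quotient $A_W/\mathfrak M$ is the residue field of $\mathcal O$, so $A_W$ is graded in the sense of Section~\ref{exact}.

Let $B$ be the Bott--Samelson module of a reduced word for $y$. On $[x,y]$, the ordering $\prec$ is exact by Proposition~\ref{key}, and a linear ordering is exact by Proposition~\ref{linear}. Lemma~\ref{char} and Proposition~\ref{dyer} give
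\[
\sum_{w\in[x,y]}R^\prec_{x,w}\,\chi(B^w)=\chi(K_x)=\sum_{w\in[x,y]}R_{x,w}\,\chi(B^w).
\]
Since $\chi(B^y)\neq0$, the result follows by induction on $y$.
\end{proof}

\begin{thm}\label{main}
Let $(W,L)$ and $(W',L')$ be weighted Coxeter groups with weights in the same abelian group, and suppose that $(W,L)$ is primary. Let $\varphi:[u,v]\to[u',v']$ be an isomorphism of Bruhat intervals that preserves weights and concordance. Then, for all $x,y\in[u,v]$,
\[
R_{x,y}=R_{\varphi(x),\varphi(y)}.
\]
If the weights are positive in a totally ordered group, then also $P_{x,y}=P_{\varphi(x),\varphi(y)}$.
\end{thm}
\begin{proof}
We first reduce to integer weights. By Lemma~\ref{pairs}, $\varphi$ preserves weights if and only if it preserves the value $L_t$ of the label of every covering relation. So the hypotheses persist if we replace each value of $L$ and $L'$ by an arbitrary integer depending only on that value. A polynomial identity in the symbols $q^{L_s}$ that holds under all such substitutions holds identically. We may therefore assume $\Gamma=\mathbb Z$.

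Fix linear orderings of $W$ and of $W'$. Transport each of them to the other interval by Proposition~\ref{graph}. Both transported orderings are admissible, by Lemma~\ref{transport}.

We claim that the two orderings have equally many increasing $3$-paths between corresponding vertices. Form classes over the ground ring $\mathbb R$ on both sides. Suppose that some class, on either side, has nonzero defect, and choose one whose endpoints span an interval of minimal length. By Proposition~\ref{positive}, all classes with these endpoints have nonnegative defect, on both sides. By Lemma~\ref{planar}, the sum of these defects on one side is the difference of the two counts, and on the other side it is the opposite difference. Hence all these defects vanish, a contradiction. The claim follows.

Let $\prec$ be the ordering of $[u,v]$ transported from $W'$. By Theorem~\ref{orderings}, $R_{x,y}=R^\prec_{x,y}$. To conclude from Proposition~\ref{dyer} that $R^\prec_{x,y}=R_{\varphi(x),\varphi(y)}$, we must check that $\varphi$ preserves $\omega_E$. That is, we must check that it preserves $L_t$ for every edge $E:x\to y=tx$, and not only for covering relations.

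We use induction on $\ell(y)-\ell(x)$. If $E$ is not a covering relation, choose $r\in N(E)$ and let $D=\langle r,t\rangle$. By Lemma~\ref{pairs} applied in $D$, the interval $[x,y]_D$ has odd length at least three. So it contains a path $\gamma$ with labels $t_1,t_2,t_3$ from $x$ to $y$, and its three edges are shorter than $E$. We have $t=t_3t_2t_1$. For each integer $k$, the parity of the number of factors of weight $k$ in a product of reflections defines a homomorphism $W\to\mathbb Z/2\mathbb Z$. Hence $L_t$ is the unique value that occurs an odd number of times among $L_{t_1},L_{t_2},L_{t_3}$. The same holds for $\varphi(E)$ and $\varphi(\gamma)$, which completes the induction.

The assertion on the polynomials $P_{x,y}$ follows from \eqref{KL}.
\end{proof}

\begin{cor}\label{affine}
Let $W$ be an irreducible affine Weyl group, a right-angled Coxeter group, or any Coxeter group in which every finite even $m_{st}$ is a power of $2$. Let $L$ be any weight function.
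\begin{enumerate}
\item The polynomial $R_{u,v}$, and $P_{u,v}$ when $L$ is positive, depend only on the weighted poset $[u,v]$ and the concordance relation on its $2$-paths.
\item If no two elements of $[u,v]$ are joined by more than two $2$-paths, then Conjecture~\ref{conj} holds for every weight-preserving isomorphism from $[u,v]$ to an interval of any weighted Coxeter group.
\end{enumerate}
\end{cor}
\begin{proof}
Generators with $m_{st}$ odd have the same weight. So $(W,L)$ is primary, with $p=3$ in type $\widetilde G_2$ and $p=2$ otherwise. This gives (1). By Lemma~\ref{dihedral}, half of the $2$-paths with given endpoints are increasing. So, in the situation of (2), distinct paths are never concordant, and every isomorphism preserves concordance.
\end{proof}

\begin{remark}\label{limits}
We do not know whether the conclusion of Theorem~\ref{main} can fail without either hypothesis. Primarity is used only in Lemma~\ref{ring}. The first cases it excludes are a label $12$ between generators of different weights, and two such labels equal to $4$ and $6$. Concordance is used only in Lemma~\ref{transport}, and it is not automatic. In the infinite dihedral group with $L_s=L_t$, the automorphism of $[e,stst]$ that exchanges $sts$ and $tst$ and fixes the other elements does not preserve it. The transported ordering is then not admissible on the subgroup $\langle s,tst\rangle$, and subgroups of this kind do occur as local groups in residue characteristic $2$.
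\end{remark}

\end{document}
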